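# Smooth one-dimensional field theories with values in complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berwick-Evans and Pavlov proved that smooth one-dimensional topological field theories over a manifold, with values in vector spaces, are vector bundles with connection. We classify such theories, oriented and unoriented, with values in the ∞-category of perfect complexes. A complex with connection does not determine a theory. There are exactly two further invariants: an endomorphism-valued 1-form of degree −1, and an endomorphism of degree −2 coming from the Godbillon–Vey class. We first prove a cobordism hypothesis for smooth one-dimensional bordisms without isotopies, for any target.

## 1. Introduction

### 1.1 Previous results

Berwick-Evans and Pavlov [BEP, Theorem A] identify smooth oriented one-dimensional topological field theories over a manifold $X$, valued in vector spaces, with vector bundles with connection. Ludewig and Stoffel [LS, Theorems 1.1, 1.2] prove this for bordisms with germs of collars. They also show that an unoriented theory amounts to an additional parallel nondegenerate symmetric form, and they allow certain sheaves of vector spaces as values. All these targets are ordinary categories.

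For higher targets, Grady and Pavlov prove locality [GP1] and a geometric cobordism hypothesis [GP2]. The latter concerns bordism categories with isotopies adjoined; without isotopies the bordism category lacks duals [GP3, §1]. In [GP2] they also announce a classification, due to Pavlov, Stolz and Teichner, of $d$-dimensional theories with target $\mathbf B^dA$. For $d=1$ this target is again an ordinary category.

Most recently, Kenig and Pavlov [KP] express the space of theories with isotopies as an equivariant mapping space. They name chain complexes as a natural target, and they leave the computation for specific targets to later work.

### 1.2 New results

Let $X$ be a connected manifold; disconnected manifolds are treated componentwise. Coefficients lie in $\mathbb K=\mathbb R$ or $\mathbb C$. Define a commutative dg algebra
$$A_X=C^\infty(X)\ \oplus\ \Omega^1(X)\ \oplus\ \Omega^1(X)\,h\ \oplus\ C^\infty(X)\,hc,$$
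with summands in degrees $0,1,2,3$. The only nonzero differential is $d\colon C^\infty(X)\to\Omega^1(X)$. Any product of two elements of positive degree is zero.

Let $A$ be a nonnegatively graded commutative dg algebra such that $A^0$ is the ring of smooth functions on a manifold. Let $\mathrm{Coh}(A)$ be the dg category of dg $A$-modules whose underlying graded module is $A\otimes_{A^0}\Gamma(E)$, for a graded vector bundle $E$ of finite total rank. These are Block's cohesive modules [Bl]. We view $\mathrm{Coh}(A)$ as a stable symmetric monoidal ∞-category.

The differential of an object of $\mathrm{Coh}(A_X)$ has the form $\delta+\nabla+Bh+G\,hc$. It squares to zero exactly when:

- $(E,\delta)$ is a complex, and $\nabla$ is a degree-preserving connection commuting with $\delta$;
- $B\in\Omega^1(X;\mathrm{End}^{-1}E)$ satisfies $\delta B+B\delta=0$;
- $G\in\Gamma(\mathrm{End}^{-2}E)$ satisfies $\delta G=G\delta$.

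**Theorem 1.** *There is an equivalence of ∞-groupoids, natural in $X$,*
$$\mathrm{TFT}^{\rm or}(X;\mathrm{Perf})\simeq \mathrm{Coh}(A_X)^{\simeq}.$$
*The space $\mathrm{TFT}^{\rm un}(X;\mathrm{Perf})$ of unoriented theories is equivalent to the space of objects $E\in\mathrm{Coh}(A_X)$ equipped with a perfect pairing in $\mathrm{Map}(E\otimes E,1)^{h\mathbb Z/2}$.*

**Corollary 2.**

*(a) Equivalence classes of oriented Perf-valued theories over $X$ correspond bijectively to isomorphism classes of quadruples $(H,\nabla,B,G)$. Here $(H,\nabla)$ is a graded vector bundle of finite rank with connection, and $B\in\Omega^1(X;\mathrm{End}^{-1}H)$ and $G\in\Gamma(\mathrm{End}^{-2}H)$ are arbitrary.*

*(b) For such a quadruple, define*
$$\partial_j\colon\Gamma(\mathrm{End}^jH)\to\Omega^1(X;\mathrm{End}^jH)\oplus\Omega^1(X;\mathrm{End}^{j-1}H)\oplus\Gamma(\mathrm{End}^{j-2}H)$$
*by $f\mapsto(\nabla f,[B,f],[G,f])$, using graded commutators. At this point the space of theories has homotopy groups*
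$$\pi_1=\mathrm{Aut}(H,\nabla,B,G)\ltimes\operatorname{coker}\partial_{-1},\qquad \pi_{n+1}=\ker\partial_{-n}\oplus\operatorname{coker}\partial_{-n-1}\quad(n\ge1).$$

*(c) Equivalence classes of unoriented theories correspond to isomorphism classes of quadruples with a parallel, nondegenerate, graded symmetric form of degree $0$ for which $B$ and $G$ are graded skew-adjoint.*

*(d) Theories valued in vector bundles form the components where $H$ lies in degree $0$. These components are the groupoid of vector bundles with connection, together with a parallel nondegenerate symmetric form in the unoriented case.*

Part (d) is the classification of [BEP] and [LS], which we do not assume. Part (a) shows that its obvious extension to complexes is false, even though connections on higher bundles are governed by $\Omega^{\le1}(X)$ alone (compare [BMNS]). Two examples:

- The trivial complex $\mathbb K\oplus\mathbb K[1]$ with its trivial connection carries one theory for each 1-form $B$, up to a nonzero constant multiple.
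- Theories over a point are classified by finite-dimensional graded $\mathbb K[G]$-modules, with $|G|=-2$.

The second example does not conflict with the topological cobordism hypothesis [Lu, Har], which replaces diffeomorphism groups by their homotopy types.

Theorem 1 rests on the following general result, whose terms are defined in §2.

**Theorem 3.** *Let $\mathcal F$ be a geometry and $\mathcal C$ a smooth symmetric monoidal ∞-category. Let $\mathcal C^{d}$ be its sheaf of spaces of dualizable objects. The space of regular theories is naturally*
$$\mathrm{TFT}^{\rm or}_{\rm reg}(\mathcal F;\mathcal C)\simeq\mathrm{Map}(\Pi\mathcal F,\mathcal C^{d}).$$
*If invertibility is open in $\mathcal C$, then every theory is regular.*

To my knowledge, Theorem 1, Corollary 2(a)–(c) and Theorem 3 are new. Theorem 3 is the analogue without isotopies of the one-dimensional case of [GP2, KP]. Its proof uses neither the locality theorem nor any cobordism hypothesis.

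We work with collared bordisms, as in [LS] and in the version of [GP3] without isotopies. In [BEP], diffeomorphisms that agree on the core of a bordism are further identified. The two models give the same classification for vector bundles. For higher targets our statements concern only the collared model.

## 2. Definitions

Limits, colimits and mapping spaces are ∞-categorical. Let $\mathrm{Cart}$ be the site of manifolds diffeomorphic to some $\mathbb R^n$.

### Targets

Let $\mathrm{sCMon}$ be the ∞-category of simplicial $E_\infty$-monoids. The nerve $\mathcal C\mapsto([k]\mapsto\mathrm{Fun}([k],\mathcal C)^\simeq)$ identifies symmetric monoidal ∞-categories with the complete Segal objects of $\mathrm{sCMon}$ [Re, JT]. It preserves filtered colimits and has a left adjoint $L$.

Write $\mathrm{Free}$ for the levelwise free $E_\infty$-monoid. It sends a groupoid to the groupoid of finite families of its objects. For a simplicial set $K$ we have $\mathrm{Map}(\mathrm{Free}\,K,\mathcal C)=\mathrm{Fun}(K,\mathcal C)^\simeq$.

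A *smooth symmetric monoidal ∞-category* is a sheaf $\mathcal C$ of symmetric monoidal ∞-categories on $\mathrm{Cart}$. We say *invertibility is open* in $\mathcal C$ if a morphism of $\mathcal C(S)$ that is invertible at a point of $S$ is invertible near that point.

Our main example is $\mathrm{Perf}(S)$. It consists of the objects of the derived ∞-category of $\mathcal O_S$-modules that are locally bounded complexes of vector bundles. All its objects are dualizable. Invertibility is open, because fibrewise exactness of a mapping cone is an open condition. Vector bundles form a full subcategory $\mathrm{Vect}(S)$.

Equivalences of sheaves of spaces on $\mathrm{Cart}$ are detected on the stalks at $0\in\mathbb R^n$, $n\geq 0$ [ADH, Appendix A]. Since $L$ commutes with stalks, we obtain:

**(∗)** If a map of presheaves $\mathrm{Cart}^{op}\to\mathrm{sCMon}$ is an $L$-equivalence on every stalk, then it induces an equivalence on $\mathrm{Map}(-,\mathcal C)$.

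### Bordisms

A *family* is a submersion $M\to S$ with oriented one-dimensional fibres. A *geometry* $\mathcal F$ is a sheaf of sets on the category of families and orientation-preserving fibrewise open embeddings, over arbitrary maps of bases. A manifold $X$ gives the geometry $M\mapsto C^\infty(M,X)$, also written $X$.

A *cut* of $M$ is a subset $D=\{\rho\le0\}$, where $\rho$ is smooth with nonzero fibrewise derivative along $\partial D=\{\rho=0\}$. An object of the groupoid $\mathrm{Bord}_k(S)$ consists of:

- a family $M\to S$ and a field $\gamma\in\mathcal F(M)$;
- cuts $D_0\subset\dots\subset D_k$ whose *core* $D_k\setminus\operatorname{int}D_0$ is proper over $S$.

Morphisms are germs along the cores of diffeomorphisms over $S$ that preserve orientations, fields and cuts. Disjoint union, reindexing of cuts and base change make $\mathrm{Bord}$ a presheaf with values in $\mathrm{sCMon}$. Put
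$$\mathrm{TFT}^{\rm or}(\mathcal F;\mathcal C)=\mathrm{Map}(\mathrm{Bord},\mathcal C).$$
Omitting orientations defines $\mathrm{TFT}^{\rm un}(X;\mathcal C)$.

### Tubes

A *tube* over $S$ is a field $\gamma\in\mathcal F(S\times\mathbb R)$. Tubes over $S$ form a category $\mathcal E(S)$. Its morphisms are the fibrewise open embeddings over $S$ that preserve orientations and fields. Define a presheaf of spaces by
$$\Pi\mathcal F(S)=|\mathcal E(S)|.$$
When $S$ and $X$ are points, this is Segal's model for Haefliger's classifying space [Se].

A *path* is a 1-simplex of $\mathrm{Bord}$ given by a tube with cuts $\{t\le t_0\}\subset\{t\le t_1\}$ or $\{t\ge t_1\}\subset\{t\ge t_0\}$, where $t_0\le t_1$ are smooth functions on $S$. A theory is *regular* if it sends every path to an equivalence.

## 3. Proof of Theorem 3

### 3.1 Two lemmas

Let $P$ be a poset with least element $0$ and greatest element $1\ne0$. Put $P^\circ=P\setminus\{0,1\}$. Let $\partial P\subset NP$ consist of the chains that do not contain both $0$ and $1$.

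**Lemma 4.** *If $P^\circ$ is weakly contractible, then $\mathrm{Free}\,\partial P\to\mathrm{Free}\,NP$ is an $L$-equivalence.*

*Proof.* Put $K=NP^\circ$. By Quillen's Theorem A, the inclusion $K\subset\{0\}\star K$ is cofinal. Hence it is right anodyne [HTT, 4.1.3.1, 4.1.1.3]. The pushout-join of a right anodyne map with a monomorphism is inner anodyne [HTT, 2.1.2.3]. So
$$\partial P=(\{0\}\star K)\cup(K\star\{1\})\ \subset\ \{0\}\star K\star\{1\}=NP$$
is inner anodyne. ∎

A *marking* of a tube is a tuple of sections $t_0\le\dots\le t_n$. We allow additional data that embeddings transport, namely signs or jets along these sections.

**Lemma 5.** *Consider the category of marked tubes over $S$ and marking-preserving embeddings. Passing to germs along $\{t_0\le t\le t_n\}$ is a weak homotopy equivalence from this category to the groupoid of marked tubes and germs of isomorphisms.*

*Proof.* The sets $\{t_0-r<t<t_n+r\}$, for smooth $r\colon S\to(0,\infty)$, are isomorphic to tubes. By partitions of unity they form a basis of neighbourhoods of $\{t_0\le t\le t_n\}$.

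Fix an object $y$ of the groupoid. Any two objects of the comma category over $y$ receive maps from a small subtube of $y$. Two parallel arrows have the same germ, so a small subtube equalizes them. Thus the comma category is cofiltered, and Theorem A applies. ∎

### 3.2 Removing circles

Work on a stalk, so that $S$ may be shrunk around $0$. Near a point of the central fibre, the cuts whose boundaries pass through that point have the form $\pm(t-t_i(s))\le0$. The sign is the same for all of them, because the cuts are nested. So the central fibre of the core is a finite disjoint union of circles, closed intervals and points.

A submersion is trivial near a compact subset of a fibre, and the core is proper over $S$. Therefore, on the stalk, every bordism is uniquely a finite disjoint union of *connected* bordisms. These are of two kinds:

- *circles*, where $M\cong S\times S^1$, $D_0=\emptyset$ and $D_k=M$;
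- *arcs*, where $M$ is a tube and the fibres of the core are intervals or points.

Let $\mathrm{Bord}^{\rm arc}\subset\mathrm{Bord}$ be the subpresheaf of bordisms with no circle in any fibre of the core.

**Lemma 6.** *The inclusion $\mathrm{Bord}^{\rm arc}\to\mathrm{Bord}$ is an $L$-equivalence on stalks.*

*Proof.* Let $M$ range over the groupoid of germs of circle bundles with a field. Let $O(M)$ be the poset of cuts of $M$, with least element $\emptyset$ and greatest element $M$. A chain of cuts is a bordism, so there is a commutative square
$$\begin{array}{ccc}\operatorname{colim}_M\mathrm{Free}\,\partial O(M)&\longrightarrow&\mathrm{Bord}^{\rm arc}\\ \downarrow&&\downarrow\\ \operatorname{colim}_M\mathrm{Free}\,NO(M)&\longrightarrow&\mathrm{Bord}.\end{array}$$
In each simplicial degree, both vertical maps freely adjoin the groupoid of circles. So the square is a pushout. By Lemma 4 it remains to show that $O(M)^\circ$ is weakly contractible.

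Take finitely many cuts $D\in O(M)^\circ$. Choose a short closed interval in $S^1$ that misses all their boundaries in the central fibre, and let $J$ be its product with $S$. Each $D\cup J$ lies in $O(M)^\circ$. The inclusions $D\subset D\cup J\supset J$ then contract the given finite subposet inside $O(M)^\circ$. ∎

### 3.3 Arcs as walks

Let $\Delta_\pm$ be the category of *signed ordinals* $\varepsilon\colon[n]\to\{+,-\}$ and monotone sign-preserving maps.

A *$k$-walk* $w$ is a sequence in $\{0,\dots,k+1\}$ with at least one step, and with all steps equal to $\pm1$. Its first and last terms lie in $\{0,k+1\}$, and no other term does. Its steps form a signed ordinal $\operatorname{sgn}w$. A step between $i$ and $i+1$ is called a *crossing of cut $i$*. These walks are a variant of the squiggles of Riehl and Verity [RV].

If intermediate visits to $\{0,k+1\}$ are allowed, such a sequence *splits* at those visits into a finite family of $k$-walks.

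For a presheaf $Y$ on $\Delta_\pm$ put
$$I(Y)_k=\mathrm{Free}\Big(\coprod_{k\text{-walks }w}Y(\operatorname{sgn}w)\Big).$$
The face map $d_i$ merges levels $i$ and $i+1$, deletes the crossings of cut $i$, and splits the result. The degeneracy $s_i$ doubles each crossing of cut $i$. Elements of $Y$ are pulled back along the resulting maps of signed ordinals.

These rules define a strict simplicial object when $Y$ takes values in sets or groupoids. The formula preserves colimits in $Y$. It therefore also describes the colimit-preserving functor $I\colon\mathrm{PSh}(\Delta_\pm)\to\mathrm{sCMon}$ extended from the representables.

An *$\varepsilon$-marking* is a marking $t_0\le\dots\le t_n$ such that $t_{j-1}<t_j$ everywhere whenever $\varepsilon_{j-1}\ne\varepsilon_j$. Let $\mathcal P(S)(\varepsilon)$ be the groupoid of $\varepsilon$-marked tubes over $S$ and germs of isomorphisms.

**Lemma 7.** *There is a map $I(\mathcal P)\to\mathrm{Bord}^{\rm arc}$ that is an equivalence on stalks.*

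*Proof.* Take a $k$-walk $w$ and a $(\operatorname{sgn}w)$-marked tube. Let $\partial D_i$ consist of the marked sections at the crossings of cut $i$. Let $D_i$ lie to the left of the positive crossings and to the right of the negative ones.

Consecutive crossings of cut $i$ have opposite signs, so their sections are disjoint. Thus the $D_i$ are nested cuts, and their core is the region between the first and last marked sections. This construction is compatible with faces, degeneracies and base change.

Conversely, take an arc on a stalk. Each $\partial D_i$ is a finite union of sections. Give a section the sign $+$ if the orientation points out of $D_i$ there, and $-$ otherwise. Order all these sections by their values at $s=0$.

Sections with the same value at $0$ have the same sign. Order them by increasing $i$ if that sign is $+$, and by decreasing $i$ otherwise. Nestedness makes this order valid near $s=0$.

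The sequence of crossings is a $k$-walk, and the sections are a marking for it. A germ of an oriented diffeomorphism preserves the cuts exactly when the walks agree and it preserves the markings. So the two constructions are inverse on connected bordisms. ∎

Define $Z(S)(\varepsilon)=\mathrm{Map}(I(\varepsilon),\mathcal C(S))$. By (∗) and Lemmas 6 and 7,
$$\mathrm{TFT}^{\rm or}(\mathcal F;\mathcal C)\simeq\mathrm{Map}_{\mathrm{PSh}(\mathrm{Cart}\times\Delta_\pm)}(\mathcal P,Z).\tag{1}$$

### 3.4 The Segal condition

The next lemma is an ∞-categorical instance of the string diagram description of free monoidal categories [JS]. See [BS] for related results.

**Lemma 8.** *The symmetric monoidal ∞-category $LI(\varepsilon)$ is freely generated by objects $v_0,\dots,v_n$ and one morphism for each $1\le j\le n$. According to the signs $(\varepsilon_{j-1},\varepsilon_j)$, this morphism is*
$$(+,+)\colon\ v_{j-1}\to v_j,\qquad(-,-)\colon\ v_j\to v_{j-1},$$
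$$(+,-)\colon\ v_{j-1}\otimes v_j\to1,\qquad(-,+)\colon\ 1\to v_{j-1}\otimes v_j.$$

*Proof.* The generators of $I(\varepsilon)_k$ are $k$-walks whose steps are labelled by $[n]$, monotonically and compatibly with signs. The *span* of a generator is $[a,b]$, where $a$ and $b$ are its first and last labels. Let $I^m\subset I(\varepsilon)$ be generated by the labelled walks with $b-a\le m$. This is a simplicial subobject.

A walk with $a=b$ is monotone. So $I^0$ is constant and free on $v_0,\dots,v_n$.

For $a<b$, let $Q_{ab}=\{a+1,\dots,b\}$ with the following partial order. For $a<j<b$, impose $j\prec j+1$ if $\varepsilon_j=+$, and $j\succ j+1$ if $\varepsilon_j=-$. Let $O_{ab}$ be the poset of down-sets of $Q_{ab}$. A chain $D_0\subset\dots\subset D_k$ in $O_{ab}$ is the same as an order-preserving map $r\colon Q_{ab}\to\{0,\dots,k+1\}$, through $D_i=\{r\le i\}$.

Such a map $r$ determines a labelled sequence as follows.

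1. Start at $0$ if $\varepsilon_a=+$, and at $k+1$ otherwise. Move to $r(a+1)$ by steps labelled $a$.
2. For $a<j<b$, move from $r(j)$ to $r(j+1)$ by steps labelled $j$.
3. By steps labelled $b$, move from $r(b)$ to $k+1$ if $\varepsilon_b=+$, and to $0$ otherwise.

Splitting this sequence defines a simplicial map $NO_{ab}\to I^{b-a}$.

A chain lies in $\partial O_{ab}$ exactly when some $r(j)$ lies in $\{0,k+1\}$. In that case every piece has span inside $[a,j-1]$ or $[j,b]$.

The remaining chains correspond bijectively to the generators of span $[a,b]$. Indeed, one recovers $r(j)$ as the position of the walk after all steps with label less than $j$.

Hence $I^{m-1}\to I^m$ is a pushout of the coproduct of the maps $\mathrm{Free}\,\partial O_{ab}\to\mathrm{Free}\,NO_{ab}$ with $b-a=m$.

For $m=1$ we have $O_{ab}=[1]$, and the pushout adjoins the morphisms listed in the statement. For $m\ge2$, the set $\mathrm{Min}$ of minimal elements of $Q_{ab}$ is a nonempty proper down-set. The inclusions $D\supset D\cap\mathrm{Min}\subset\mathrm{Min}$ contract $O_{ab}^\circ$. By Lemma 4, $I^{m-1}\to I^m$ is then an $L$-equivalence. ∎

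Fix $S$ and omit it from the notation. By Lemma 8,
$$[n]\mapsto\coprod_{\varepsilon\colon[n]\to\{\pm\}}Z(\varepsilon)$$
is a Segal space. Its objects are pairs $(V,\pm)$ with $V\in\mathcal C$. We have $I(+,\dots,+)=\mathrm{Free}\,\Delta^n$ and $I(-,\dots,-)=\mathrm{Free}\,(\Delta^n)^{op}$. So the positive objects span $\mathcal C$, and the negative objects span $\mathcal C^{op}$.

A morphism $(V,+)\to(W,-)$ is a map $\mathrm{ev}\colon V\otimes W\to1$. A morphism in the other direction is a map $\mathrm{coev}\colon1\to W\otimes V$. The map from $NO_{02}=\Delta^2$ constructed above shows that their two composites are
$$(\mathrm{ev}\otimes V)(V\otimes\mathrm{coev})\quad\text{and}\quad(W\otimes\mathrm{ev})(\mathrm{coev}\otimes W).$$
Thus the invertible morphisms $(V,+)\to(W,-)$ are exactly the perfect pairings. In particular, an object is isomorphic to one of the opposite sign exactly when it is dualizable.

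Let $Z'\subset Z$ consist of the simplices with dualizable vertices and invertible edges.

**Lemma 9.** *The presheaf $Z'$ on $\Delta_\pm$ is constant with value $\mathcal C^d$, naturally in $\mathcal C$.*

*Proof.* The fibre of $Z'(\varepsilon_0,\varepsilon_1)\to Z'(\varepsilon_0)$ over $x$ is the space of invertible morphisms from $x$ to objects of sign $\varepsilon_1$. There is at least one such morphism, say $x\to y$. Composition with it identifies the fibre with the space of invertible morphisms from $y$ to objects of the same sign as $y$. This space is contractible, because the nerve of $\mathcal C$ is complete. The same argument applies to the other vertex.

By the Segal condition, every vertex map $Z'(\varepsilon)\to Z'(\varepsilon_j)$ is an equivalence. By two-out-of-three, $Z'$ inverts every morphism of $\Delta_\pm$.

The category $\Delta_\pm$ is weakly contractible, since it is the category of simplices of the nerve of the contractible groupoid on $\{+,-\}$. So $Z'$ is constant, with value $Z'(+)=\mathcal C^d$. ∎

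### 3.5 Completing the proof

**Regular theories are the maps $\mathcal P\to Z'$.** The paths are the edges of $\mathcal P$ with two equal signs. So a theory that factors through $Z'$ is regular.

Conversely, take a regular theory and an edge $t_0<t_1$ with opposite signs. Extend it to $t_0-1<t_0<t_1<t_1+1$ with alternating signs. This gives three composable morphisms in $Z$. Both composites of two adjacent morphisms are values on paths, so they are invertible. Hence the middle morphism is invertible. Every vertex lies on such an edge, so every vertex is dualizable.

By (1) and Lemma 9, the space of regular theories is therefore $\mathrm{Map}(\operatorname{colim}_{\varepsilon}\mathcal P(\varepsilon),\mathcal C^d)$.

**The colimit is $\Pi\mathcal F$.** Let $\mathrm{Mark}_\varepsilon(\gamma)$ be the set of $\varepsilon$-markings of a tube $\gamma$. Lemma 5 gives
$$\mathcal P(S)(\varepsilon)\simeq\operatorname{colim}_{\gamma\in\mathcal E(S)}\mathrm{Mark}_\varepsilon(\gamma).$$
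For fixed $\gamma$, the space $\operatorname{colim}_\varepsilon\mathrm{Mark}_\varepsilon(\gamma)$ is the classifying space of the poset of signed sections. In this poset $(t,\varepsilon)\le(t',\varepsilon')$ if $t<t'$ everywhere, or if $\varepsilon=\varepsilon'$ and $t\le t'$. The poset is directed, hence contractible. Exchanging the two colimits gives $\operatorname{colim}_\varepsilon\mathcal P(S)(\varepsilon)\simeq|\mathcal E(S)|$, naturally in $S$.

**Openness implies regularity.** If invertibility is open, then by descent it can be checked at points. So let $\gamma$ be a tube over a point. For either sign, the intervals $[a,a+s^2]$ form a family of paths over $(a,s)\in\mathbb R^2$. This family is degenerate along $s=0$, so its value is invertible near that line. By compactness, all sufficiently short subintervals of a given compact interval have invertible values. Every path is a composite of such subintervals.

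This proves Theorem 3. ∎

### 3.6 Unoriented theories

Let $\mathrm{Pair}(\mathcal C)$ be the space of perfect pairings $V\otimes W\to1$, with $\mathbb Z/2$ exchanging $V$ and $W$. Let $\mathbb Z/2$ act on $\Pi X$ by reflecting tubes.

**Proposition 10.** *If invertibility is open in $\mathcal C$, then*
$$\mathrm{TFT}^{\rm un}(X;\mathcal C)\simeq\mathrm{Map}(\Pi X,\mathrm{Pair}(\mathcal C))^{h\mathbb Z/2}.$$

*Proof.* Lemma 6 holds verbatim without orientations. Each arc has exactly two orientations, and $\mathrm{Free}$ preserves colimits. So on stalks the unoriented version of $\mathrm{Bord}^{\rm arc}$ is the homotopy quotient of the oriented version by orientation reversal. By (∗), unoriented theories are the homotopy fixed points of the space (1).

Under Lemma 7, orientation reversal reflects tubes and reverses walks. On $\Delta_\pm$ it reverses both the order and the signs, so it fixes the object $(+,-)$. In the pushout presentation of $I(+,-)$ it exchanges $v_0$ and $v_1$ and fixes the attached 1-simplex.

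Hence the constant value of $Z'$ is, equivariantly, $Z'(+,-)=\mathrm{Pair}(\mathcal C)$. The equivalence $\operatorname{colim}\mathcal P\simeq\Pi X$ of §3.5 is equivariant by construction. ∎

## 4. The cohomology of $\Pi X$

From now on $\mathcal F=X$. Let $\mathcal E$ be the category of all tubes $\gamma\colon S\times\mathbb R\to X$. A morphism $(T,\beta)\to(S,\gamma)$ consists of smooth maps $u\colon T\to S$ and $g\colon T\times\mathbb R\to\mathbb R$ with $g'>0$ and $\beta(s,x)=\gamma(u(s),g(s,x))$. Here primes denote derivatives along $\mathbb R$.

The functor $\mathcal E\to\mathrm{Cart}$ is a fibration with fibres $\mathcal E(S)$. Hence $\Pi X=\operatorname{colim}_{(S,\gamma)\in\mathcal E}S$ as a presheaf.

### 4.1 The characteristic map

Let $N_\gamma=S\times\mathbb R^3$ be the bundle of fibrewise 1-jets of metrics $e^{\varphi}|dx|$ on the tube. Its coordinates are $(s,x,\varphi,\psi)$, where $\psi$ records the derivative of $\varphi$. A morphism $(u,g)$ acts by
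$$(s,x,\varphi,\psi)\mapsto\Big(u(s),\ g,\ \varphi-\log g',\ \frac{\psi-g''/g'}{g'}\Big).\tag{2}$$
Let $\Omega_\gamma$ be the fibrewise de Rham algebra of $N_\gamma\to S$. By (2), every morphism preserves the forms
$$\theta=e^\varphi dx,\qquad h=d\varphi-\psi\,dx,\qquad c=dh=dx\wedge d\psi.$$
The form $\eta=e^{-\varphi}d\psi$ is preserved modulo $dx$. The product $hc$ is the classical Godbillon–Vey form [GV, BH].

Consider the dg algebra $\Omega^*(X)\otimes\Lambda[h]\otimes\mathbb K[c]$ with $dh=c$. Give $\Omega^p(X)$ weight $p$, give $c$ weight $1$, and give $h$ weight $0$. Let $W_X$ be the quotient by all elements of weight at least $2$. Then $A_X$ is a dg subalgebra of $W_X$.

In $\Omega_\gamma$, all forms of positive weight are multiples of $dx$. Pullback along $\gamma$ therefore defines maps of dg algebras
$$A_X\subset W_X\to\Omega_\gamma,$$
strictly natural in $\gamma\in\mathcal E$.

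Let $(E,\nabla)$ be a vector bundle with connection on $X$. Its curvature has weight $2$, so we obtain twisted complexes $A_X(E)$, $W_X(E)$ and $\Omega_\gamma(E)$.

**Proposition 11.** *The map $A_X(E)\to\lim_{\gamma\in\mathcal E^{op}}\Omega_\gamma(E)$ is a quasi-isomorphism.*

For $X$ a point, this parallels Haefliger's identification of differentiable cohomology with Gelfand–Fuks cohomology [Hae]. The use of scaling weights goes back to Gelfand and Fuks [GF]. We implement it with distributions, which lets us work directly with derived limits.

### 4.2 Scaling weights

Let $C^\infty(N_\gamma;E)$ denote the sections of the pullback of $E$. Put
$$\mathcal H=H^*\big(\lim_{\mathcal E^{op}}C^\infty(N_\gamma;E)\big).$$
The natural operator $\xi=-\partial_\varphi$ acts on $\mathcal H$. Set
$$V_{-1}=0,\qquad V_0=\Gamma(E),\qquad V_1=\Omega^1(X;E).$$
Map $V_0$ to $\mathcal H^0$ by pullback, and map $V_1$ to $\mathcal H^0$ by $\alpha\mapsto\alpha(e^{-\varphi}\gamma')$. Then $\xi=m$ on the image of $V_m$.

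**Lemma 12.** *For $m\in\{-1,0,1\}$, the map $V_m\to\mathcal H$ is injective. Its image has a $\xi$-invariant complement on which $\xi-m$ is bijective.*

*Proof.* For a presheaf of spaces $Y$ over $X$, put
$$R\Gamma(Y)=\lim_{T\to Y}C^\infty(T;E),$$
where $T$ ranges over $\mathrm{Cart}$. Write $\mathcal H(Y)$ for its cohomology. The functor $R\Gamma$ takes colimits to limits. So $\mathcal H=\mathcal H(Y)$ for $Y=\operatorname{colim}_{\mathcal E}N_\gamma$.

**Step 1: a model for $Y$.** The space $Y(T)$ is the classifying space of the category of pairs $(\gamma,T\to N_\gamma)$. Base change along $T\to S$ is right adjoint to the inclusion of the tubes over $T$ equipped with a section of $N_\gamma\to T$. So we may restrict to those, and by Lemma 5 we may then pass to germs.

By (2), every section is the image of the zero section under a germ of a diffeomorphism. The stabilizer of the zero section consists of the germs $g(t)=t+O(t^3)$. Thus $Y$ is the action groupoid $\mathcal J/\!/\mathcal D$, where:

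- $\mathcal J(T)$ is the set of germs along $T\times0$ of maps $T\times\mathbb R\to X$;
- $\mathcal D(T)$ is the group of germs along $T\times 0$ of fibrewise maps $g(t)=t+t^3r(t)$.

The map to $X$ is $\gamma\mapsto\gamma(0)$.

The multiplicative monoid $\mathbb R$ acts on this groupoid over $X$ by
$$\gamma\mapsto\gamma(\lambda t),\qquad g\mapsto t+\lambda^2t^3r(\lambda t).$$
For $\lambda\ne0$ the second expression is $\lambda^{-1}g(\lambda t)$. The required identities extend to $\lambda=0$ by continuity. Call this action $a\colon\mathbb R\times Y\to Y$.

For $\lambda>0$, the embedding $t\mapsto\lambda t$ identifies $a$ with the action $\varphi\mapsto\varphi-\log\lambda$ on the $N_\gamma$. So $\xi$ is the derivative of $a$ at $\lambda=1$.

**Step 2: distributions act.** For $\Lambda\in\mathrm{Cart}$ we have $R\Gamma(\Lambda\times Y)=\lim_{T\to Y}C^\infty(\Lambda\times T;E)$. Pairing with a compactly supported distribution $\mu$ on $\Lambda$ therefore gives a map
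$$\textstyle\int_\mu\colon R\Gamma(\Lambda\times Y)\to R\Gamma(Y).$$
This map is linear in $\mu$ and natural in $Y$. It satisfies Fubini's rule and $\int_\mu(f\times1)^*=\int_{f_*\mu}$, because these identities hold before taking the limit.

Hence $\rho(\mu)=\int_\mu a^*$ makes $\mathcal H(Y)$ a module over the algebra of compactly supported distributions on $\mathbb R$, under multiplicative convolution. The same holds for every presheaf over $X$ with an action of the monoid $\mathbb R$.

A compactly supported distribution is determined by its moments $\mu(\lambda^n)$, $n\ge0$. Convolution multiplies moments. The operator $\xi$ comes from the distribution $f\mapsto f'(1)$, whose $n$th moment is $n$.

Put $p_j(f)=f^{(j)}(0)/j!$ for $j\ge0$, and put $p_{-1}=0$. Define
$$\mu_m(f)=\int_0^1\lambda^{-m-1}\Big(f(\lambda)-\sum_{0\le j\le m}p_j(f)\lambda^j\Big)d\lambda+\sum_{0\le j<m}\frac{p_j(f)}{j-m}.$$
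The $n$th moment of $\mu_m$ is $1/(n-m)$ for $n\ne m$, and $0$ for $n=m$. Comparing moments gives the convolution identities
$$p_m^2=p_m,\qquad(\xi-m)p_m=0,\qquad(\xi-m)\mu_m=1-p_m.$$
So $\xi-m$ is bijective on $(1-p_m)\mathcal H$. It remains to identify $p_m\mathcal H$ with $V_m$ for $m=0,1$.

**Step 3: reduction to $TX$.** Let $q\colon Y\to TX$ be the equivariant map $\gamma\mapsto\gamma'(0)$. On $N_\gamma$ it is given by $e^{-\varphi}\gamma'$.

By partitions of unity, $\mathcal H(TX)=C^\infty(TX;E)$, concentrated in degree $0$. On this space $p_0$ and $p_1$ extract the fibrewise constant and linear Taylor terms. So $p_m\mathcal H(TX)=V_m$. We must show that $q^*$ is an isomorphism on the images of $p_m$.

The nerve of $Y$ has terms $Y_n=\mathcal J\times\mathcal D^n$. Choose a Riemannian metric on $X$. Each map $q\colon Y_n\to TX$ has an equivariant section $\sigma$, given by the geodesic germ and identity diffeomorphisms.

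By Hadamard's lemma, an element of $Y_n$ can be written uniquely as
$$\gamma(t)=\exp_x\big(tv+t^2z(t)\big),\qquad g_i(t)=t+t^3r_i(t).$$
Define $b\colon\mathbb R^2\times Y_n\to Y_n$ over $X$ as follows. It sends $(\lambda,\kappa)$ and this element to the germs
$$\exp_x\big(\lambda tv+\kappa t^2z(\lambda t)\big),\qquad t+\kappa t^3r_i(\lambda t).$$
Then $b(\lambda,\lambda^2,y)=a(\lambda,y)$ and $b(\lambda,0,y)=\sigma(\lambda q(y))$.

For $m=0,1$, the pushforwards of $p_m$ along $\lambda\mapsto(\lambda,\lambda^2)$ and $\lambda\mapsto(\lambda,0)$ coincide. Therefore
$$\rho(p_m)=q^*\rho(p_m)\sigma^*\quad\text{on }\mathcal H(Y_n).$$
Since also $\sigma^*q^*=1$, the map $q^*\colon p_m\mathcal H(TX)\to p_m\mathcal H(Y_n)$ is an isomorphism for every $n$.

Finally, $q$ maps $Y_\bullet$ to the constant simplicial object $TX$. The operator $\rho(p_m)$ acts as an idempotent on the first-quadrant spectral sequence $\mathcal H^j(Y_n)\Rightarrow\mathcal H^{n+j}(Y)$, and likewise on the spectral sequence for $TX$. Taking the image of an idempotent is exact. We have an isomorphism on these images at $E_1$, and hence on the abutments. ∎

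### 4.3 Proof of Proposition 11

The quotient $W_X(E)/A_X(E)$ is the acyclic complex $\Gamma(E)h\to\Gamma(E)c$. So it suffices to treat $W_X(E)$.

Filter $\Omega_\gamma(E)$ using the natural differential ideals
$$(1)\supset(dx,d\psi)\supset(dx)\supset(dx\wedge d\psi)\supset0.$$
The graded pieces are $C^\infty(N_\gamma;E)\otimes\Lambda[h]\cdot\omega$, with $\omega=1,\eta,\theta,c$ respectively. Their differentials are
$$f\omega\mapsto-\big((\xi-m)f\big)\,h\wedge\omega,\qquad m=0,-1,1,0\text{ respectively}.$$

Filter $W_X(E)$ compatibly by the whole complex, its weight one part, its weight one part again, and the multiples of $c$. The graded pieces are $V_m\otimes\Lambda[h]$ for the same four values of $m$, shifted by the degree of $\omega$. Their differentials vanish.

Now take the limit over $\mathcal E^{op}$. Up to a shift, each graded piece of the target becomes the fibre of $\xi-m$ acting on $\lim C^\infty(N_\gamma;E)$. By Lemma 12, $V_m$ maps isomorphically to both the kernel and the cokernel of $\xi-m$ on $\mathcal H$. The long exact sequence then gives a quasi-isomorphism on each of the four graded pieces. ∎

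## 5. Proof of Theorem 1

Put $\mathrm{Loc}=\lim_{(S,\gamma)\in\mathcal E^{op}}\mathrm{Perf}(S)$. By Theorem 3,
$$\mathrm{TFT}^{\rm or}(X;\mathrm{Perf})\simeq\mathrm{Loc}^\simeq.$$
A bundle with connection $(E,\nabla)$ gives an object $E^\nabla\in\mathrm{Loc}$. Its value on $\gamma$ is the bundle over $S$ of fibrewise parallel sections of $\gamma^*E$.

**Lemma 13.** *Every object $V\in\mathrm{Loc}$ whose values are vector bundles in degree $0$ is isomorphic to some $E^\nabla$.*

*Proof.* By descent, the values of $V$ on fibrewise constant tubes define a vector bundle $E$ on $X$.

We first show that every self-embedding $g$ over $S$ of a constant tube acts as the identity. This can be checked over a point. Two embeddings that agree on an interval act equally, as one sees by precomposing with an embedding into that interval. There is an embedding that agrees with $g$ near $0$ and with the identity far to the right. This proves the claim.

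Now take a tube $\gamma$ and a section $x\colon S\to\mathbb R$. The maps $\gamma_\lambda(t)=\gamma(x+\lambda t)$ form a tube over $\mathbb R\times S$. Its value is a vector bundle $\mathcal V$ on $\mathbb R\times S$. For $\lambda>0$, the embedding $t\mapsto x+\lambda t$ gives an isomorphism
$$\tau_\lambda\colon V(\gamma)\to V(\gamma_\lambda).$$

Rescaling $t$ gives a smooth linear action of $\mathbb R_{>0}$ on $\mathcal V$ that covers the scaling of $\lambda$. By the claim, this action is trivial over $\lambda=0$. Its generating vector field is therefore divisible by $\lambda$. The quotient is a linear vector field covering $\partial_\lambda$, and its flow extends $\tau_\lambda$ smoothly to all $\lambda$. In particular we obtain an isomorphism
$$\tau_0\colon V(\gamma)\to\gamma(x)^*E,$$
compatible with base change.

This isomorphism is also natural for embeddings $g\colon\beta\to\gamma$ with $g(y)=x$. Indeed,
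$$g_\lambda(t)=\frac{g(y+\lambda t)-x}{\lambda}$$
extends to a smooth family of embeddings $\beta_\lambda\to\gamma_\lambda$ for all $\lambda$. The identity $V(g_\lambda)\tau_\lambda=\tau_\lambda V(g)$ holds for $\lambda>0$. By continuity it holds for $\lambda=0$, where $V(g_0)$ is the identity.

Letting $x$ vary identifies $\gamma^*E$ with the pullback of $V(\gamma)$ to $S\times\mathbb R$. This defines a fibrewise connection on $\gamma^*E$, natural in $\gamma$, whose parallel sections are $V(\gamma)$.

Choose a connection $\nabla^0$ on $E$. The difference between our fibrewise connection and $\gamma^*\nabla^0$ is a natural form $u_\gamma\,dx=e^{-\varphi}u_\gamma\,\theta$. So the functions $e^{-\varphi}u_\gamma$ define an element of $\mathcal H^0$, with coefficients in $\mathrm{End}\,E$, on which $\xi=1$. By Lemma 12 this element comes from some $\alpha\in\Omega^1(X;\mathrm{End}\,E)$. Hence $V\cong E^{\nabla^0+\alpha}$. ∎

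**Lemma 14.** *Both $\mathrm{Loc}$ and $\mathrm{Coh}(A_X)$ are generated under shifts and cones by vector bundles with connection.*

*Proof.* Let $P\in\mathrm{Loc}$. The category $\mathcal E(\mathrm{pt})$ is connected, because short pieces of any two paths in $X$ occur in a single smooth path. So the dimensions of the fibrewise cohomology groups of $P(\gamma)$ do not depend on $\gamma$ or on $s\in S$.

Represent $P(\gamma)$ locally by a bounded complex of vector bundles. The ranks of its differentials are lower semicontinuous, and sums of consecutive ranks are constant. So the ranks are locally constant.

Thus $P(\gamma)$ is locally the sum of its shifted cohomology bundles, and its truncations commute with pullback. The truncations give a finite filtration of $P$ in $\mathrm{Loc}$. By Lemma 13, the quotients are shifts of objects $E^\nabla$.

Now take $(E,\delta,\nabla,B,G)\in\mathrm{Coh}(A_X)$. Since $\delta$ is parallel, it has constant rank. The subcomplexes
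$$\tau_{\le i}E=(\dots\to E^{i-1}\to\ker\delta^i)$$
are preserved by $\nabla$. Both $B$ and $G$ carry $\tau_{\le i}E$ into $\tau_{\le i-1}E$. So these subcomplexes give a finite filtration in $\mathrm{Coh}(A_X)$. Its quotients are shifted cones of parallel maps between vector bundles. ∎

**The oriented case.** The functor $\mathrm{Coh}(C^\infty(S))\to\mathrm{Perf}(S)$ is exact. It is fully faithful because smooth vector bundles have no higher sheaf cohomology. By Lemma 14 its image contains every value of every object of $\mathrm{Loc}$. Hence
$$\mathrm{Loc}=\lim_{\mathcal E^{op}}\mathrm{Coh}(C^\infty(S)).$$
Extension of scalars along the natural maps $C^\infty(S)\to\Omega_\gamma\leftarrow A_X$ gives exact symmetric monoidal functors
$$\mathrm{Loc}\xrightarrow{\ \iota\ }\lim_{\mathcal E^{op}}\mathrm{Coh}(\Omega_\gamma)\xleftarrow{\ \Phi\ }\mathrm{Coh}(A_X).\tag{3}$$

Mapping complexes in a limit are limits of mapping complexes. By the Poincaré lemma with parameters, $C^\infty(S)\to\Omega_\gamma$ is a quasi-isomorphism. So $\iota$ is fully faithful.

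For two bundles with connection $E$ and $F$, the functor $\Phi$ induces on mapping complexes the map of Proposition 11 for $\mathrm{Hom}(E,F)$. By Lemma 14 and exactness, $\Phi$ is fully faithful.

Parallel transport gives isomorphisms
$$\Omega_\gamma\otimes_{C^\infty(S)}\Gamma(E^\nabla(\gamma))\cong\Omega_\gamma(E),$$
strictly natural in $\gamma$. So $\iota(E^\nabla)\simeq\Phi(E,\nabla)$. By Lemma 14, $\iota$ and $\Phi$ have the same essential image.

We obtain a symmetric monoidal equivalence $\mathrm{Loc}\simeq\mathrm{Coh}(A_X)$. It is natural in $X$ because (3) is.

**The unoriented case.** A pairing in a limit of symmetric monoidal ∞-categories is perfect exactly when all its components are [HA, 4.6.1.11]. So Proposition 10 gives
$$\mathrm{TFT}^{\rm un}(X;\mathrm{Perf})\simeq\mathrm{Pair}(\mathrm{Loc})^{h\mathbb Z/2},$$
where $\mathbb Z/2$ both exchanges the factors and reflects tubes.

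Reflection lifts to $N_\gamma$ as $(x,\varphi,\psi)\mapsto(-x,\varphi,-\psi)$. This lift is compatible with (2) and fixes $h$ and $c$. Hence (3) is equivariant for reflection, with the trivial action on $\mathrm{Coh}(A_X)$.

The space of unoriented theories is thus $\mathrm{Pair}(\mathrm{Coh}(A_X))^{h\mathbb Z/2}$ for the exchange action alone. This is the space described in Theorem 1. ∎

## 6. Proof of Corollary 2

**(a)** Take an object $E$ of $\mathrm{Coh}(A_X)$. Since $\delta$ has constant rank, we may split $E=H\oplus K$. Here $\delta$ vanishes on $H$, and $K$ is the cone of an identity map.

Choose a connection $\nabla^0$ that preserves this splitting and the cone decomposition of $K$. Write the differential as $\delta+\nabla^0+u$. Then $u\in A_X^{>0}\otimes\mathrm{End}\,E$ and $[\delta,u]=0$.

The summand of $\mathrm{End}\,E$ complementary to $\mathrm{End}\,H$ is contractible. So $u=u_H+[\delta,n]$, with $u_H\in A_X^{>0}\otimes\mathrm{End}\,H$ and with $n\in A_X^{>0}\otimes\mathrm{End}\,E$ of total degree $0$.

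Both the product and the differential vanish on $A_X^{>0}$. So conjugation by $1+n$ changes the differential to $\delta+\nabla^0+u_H$. Now $K$ is a contractible direct summand. Thus every object is equivalent to one with $\delta=0$.

Between two objects with $\delta=0$, a morphism of degree $0$ has the form $f+f_+$. Here $f$ is a bundle map, and $f_+$ has coefficients in $A_X^{>0}$. The morphism is closed exactly when $f$ intertwines $\nabla$, $B$ and $G$. Boundaries have $f=0$, so a homotopy equivalence has $f$ invertible. Conversely, an invertible intertwining map $f$ is an isomorphism.

**(b)** For $\delta=0$, the endomorphism complex in degree $j$ is the direct sum of the source of $\partial_j$ and the target of $\partial_{j-1}$. Its differential is $\partial_j$ on the first summand and zero on the second. So its cohomology in degree $j$ is $\ker\partial_j\oplus\operatorname{coker}\partial_{j-1}$.

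The group $\pi_1$ is the group of units of the degree $0$ cohomology, in which $\operatorname{coker}\partial_{-1}$ is a square-zero ideal. For $n\ge1$, the group $\pi_{n+1}$ is the cohomology in degree $-n$.

**(c)** By (a) we may assume $\delta=0$. Since $2$ is invertible, the components of $\mathrm{Map}(H\otimes H,1)^{h\mathbb Z/2}$ are the cohomology classes of symmetric cocycles $b=b_0+b_+$ of degree $0$. Here $b_0$ is a fibrewise form, and $b_+$ has coefficients in $A_X^{>0}$.

The cocycle condition says that $b_0$ is parallel and that $B$ and $G$ are skew-adjoint for it. The pairing is perfect exactly when $b_0$ is nondegenerate.

In that case write $b_+=b_0(n\,\cdot,\cdot)$, with $n$ self-adjoint. Then $b$ is the pullback of $b_0$ along the closed automorphism $1+n/2$. So we may take $b=b_0$. As in (a), the leading term of an equivalence is an isometry intertwining $\nabla$, $B$ and $G$.

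**(d)** The subcategory $\mathrm{Vect}\subset\mathrm{Perf}$ is full. By Theorem 3 and Lemma 13, theories valued in it form the components of the objects $E^\nabla$. For bundles in degree $0$ we have $B=G=0$. Their mapping complexes lie in nonnegative degrees, and the degree $0$ cohomology consists of the parallel bundle maps. This gives the stated groupoids. ∎

## References

- [ADH] A. Amabel, A. Debray, P. Haine, *Differential cohomology: categories, characteristic classes, and connections*, arXiv:2109.12250.
- [BEP] D. Berwick-Evans, D. Pavlov, *Smooth one-dimensional topological field theories are vector bundles with connection*, Algebr. Geom. Topol. 23 (2023), 3707–3743.
- [BH] R. Bott, A. Haefliger, *On characteristic classes of Γ-foliations*, Bull. Amer. Math. Soc. 78 (1972).
- [Bl] J. Block, *Duality and equivalence of module categories in noncommutative geometry*, CRM Proc. Lecture Notes 50 (2010).
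- [BMNS] S. Bunk, L. Müller, J. Nuiten, R. Szabo, *Symmetries and higher-form connections in derived differential geometry*, arXiv:2602.03441.
- [BS] S. Barkan, J. Steinebrunner, *The equifibered approach to ∞-properads*, arXiv:2211.02576.
- [GF] I. Gelfand, D. Fuks, *Cohomology of the Lie algebra of formal vector fields*, Izv. Akad. Nauk SSSR Ser. Mat. 34 (1970).
- [GP1] D. Grady, D. Pavlov, *Extended field theories are local and have classifying spaces*, arXiv:2011.01208.
- [GP2] D. Grady, D. Pavlov, *The geometric cobordism hypothesis*, arXiv:2111.01095.
- [GP3] D. Grady, D. Pavlov, *Higher categories of bordisms with geometric structures*, arXiv:2605.03453.
- [GV] C. Godbillon, J. Vey, *Un invariant des feuilletages de codimension 1*, C. R. Acad. Sci. Paris 273 (1971).
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [Hae] A. Haefliger, *Differentiable cohomology*, in Differential Topology (C.I.M.E., Varenna, 1976).
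- [Har] Y. Harpaz, *The cobordism hypothesis in dimension 1*, arXiv:1210.0229.
- [HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170 (2009).
- [JS] A. Joyal, R. Street, *The geometry of tensor calculus I*, Adv. Math. 88 (1991).
- [JT] A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).
- [KP] J. Kenig, D. Pavlov, *Moduli spaces of geometric functorial field theories*, arXiv:2609.11812.
- [LS] M. Ludewig, A. Stoffel, *A framework for geometric field theories and their classification in dimension one*, SIGMA 17 (2021), 072.
- [Lu] J. Lurie, *On the classification of topological field theories*, Current Developments in Mathematics 2008.
- [Re] C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001).
- [RV] E. Riehl, D. Verity, *Homotopy coherent adjunctions and the formal theory of monads*, Adv. Math. 286 (2016).
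- [Se] G. Segal, *Classifying spaces related to foliations*, Topology 17 (1978).
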